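\documentclass[twocolumn,nofootinbib,prl]{revtex4}
\usepackage{amsmath}

\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rmP}{\bar{M}_{\rm Pl}}
\newcommand{\GeV}{~{\rm GeV}}

\begin{document}

\title{Dark Nucleon Decay and the Dark Matter Mass from Seesaw Washout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In gravitational cogenesis through the operator $Xudd$, nucleon decay into dark matter has required at least two dark fermions, with the mass of the emitted one left free. We show that one fermion suffices if neutrino masses come from a seesaw at $10^{8-9}$~GeV with strong washout in all flavors. The right-handed neutrinos then reset $B-L$ to $7/17$ of the dark asymmetry, and the observed densities require $m_X=0.69\pm0.05$~GeV. Dark matter is stable, and {\it nucleons must decay into it}, emitting a pion with momentum near 180~MeV. The mass does not depend on the scale of the operator or on the reheating history, and its dependence on the neutrino Yukawa couplings is exponentially small. Lifetimes of $10^{34-35}$~yr are compatible with the present bound on tensor modes if the gravitational coupling is suppressed by a scale near $10^{14}$~GeV.
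\end{abstract}
\maketitle

The measured ratio of dark matter (DM) and baryon energy densities \cite{Planck},
\beq
\Omega_{DM}/\Omega_B=5.36\pm0.07\,,
\label{ratio}
\eeq
is the main motivation for asymmetric dark matter (ADM) \cite{ADM}. If DM is a particle $X$ whose antiparticles have annihilated, \eq{ratio} turns a calculation of number densities into a value for its mass. Electroweak sphalerons leave $n_B=C_{\rm sph}\,n_{B-L}$. The symmetric-phase value of $C_{\rm sph}$ is $28/79$ \cite{HT}, and following the crossover gives $C_{\rm sph}=0.3328(5)$ \cite{Csph}. With a mean baryon mass of $0.937$~GeV,
\beq
m_X=1.67\GeV\times f\,,\qquad f\equiv n_{B-L}/n_X\,,
\label{mass}
\eeq
where $n$ denotes particle minus antiparticle density.

Davoudiasl \cite{D13} generated both asymmetries by combining the coupling of gravitational baryogenesis \cite{GB},
\beq
{\cal L}_{\cal R}=(\partial_\mu{\cal R})\,J_B^\mu/M_c^2\,,
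\label{LR}
\eeq
where ${\cal R}$ is the Ricci scalar and $J_B^\mu$ the baryon current, with the portal operator
\beq
O=\frac{\epsilon^{abc}}{\Lambda^2}(u_a^TCP_Rd_b)(d_c^TCP_RX)+{\rm H.C.}
\label{O}
\eeq
Here $X$ is a singlet Dirac fermion and $a,b,c$ are colors. The operator conserves $B-L-X$, so $f=1$ and $X$ is heavier than a nucleon. Dark nucleon decay (DND) was obtained in Ref.~\cite{D13} by sharing the asymmetry between two fermions. Only the sum of their masses is fixed, so DND is optional and its kinematics are unknown.

Below we keep a single $X$ and include the type-I seesaw \cite{seesaw}. We find $f=7/17$, which puts $m_X$ below $m_p-m_\pi$ and fixes the pion momentum. The underlying reason is that the quarks needed for nucleon decay belong to the first generation. Their small Yukawa couplings let them store a record of $n_X$ while $B-L$ is being erased.

The protection of an asymmetry by weakly coupled right-handed fermions goes back to Ref.~\cite{eR}. It was developed into ``wash-in leptogenesis'' in Ref.~\cite{washin}, whose tables contain the coefficient $7/17$. Wash-in has been combined with couplings like \eq{LR} in Ref.~\cite{MSX}, without DM. The closest work to ours is Ref.~\cite{MW}, which joins wash-in to ADM through a general class of portals and works out a leptonic one. There $m_X$ is of order 1--10~GeV, or else depends on the efficiency of charge transfer. Sub-GeV ADM with an adjustable mass is also known \cite{lightADM}, and DND has been studied with $m_X$ as a free parameter \cite{D15,Heeck,HS}. What we add is that the operator responsible for DND itself fixes the protected charge, and hence a mass for which the decay is open. We also bound the error in this relation at finite washout.

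We extend the Standard Model (SM) by $X$ and by right-handed neutrinos $N_I$ with Majorana masses $M_I$. As in Ref.~\cite{D13}, the Lagrangian conserves $B-X$. This forbids a Majorana mass for $X$ and its mixing with neutrinos, and it allows the $M_I$. We make four assumptions.

(i) The operator (\ref{O}), with first-generation quarks, is the only source of $X$ number and decouples while $T\gg M_1$. No other process creates an asymmetry.

(ii) The lightest $N_I$ has $M_1\simeq10^{8-9}$~GeV.

(iii) Its Yukawa couplings $h_\alpha$ give strong washout in each flavor $\alpha=e,\mu,\tau$, in a sense made precise below.

(iv) The symmetric $X$ population annihilates.

Assumption (i) includes the neglect of thermal leptogenesis. This is exact for real seesaw couplings, and for hierarchical $N_I$ the range (ii) lies below the scale at which thermal leptogenesis becomes efficient \cite{DI}. Other flavor structures and seesaw scales are discussed later.

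Write $n_i=q_iT^2/6$ with $q_i=g_i\mu_i$. The multiplicities are $g_i=6,3,3,2,1,4$ for the SM fields $Q,u,d,\ell,e$ and the Higgs doublet $\phi$. We measure all charges and chemical potentials in units of $q_X$, which removes the dilution by expansion. Consider
\beq
D\equiv q_{d_R}-q_{u_R}\,,
\eeq
where $u_R$ and $d_R$ are the first-generation mass eigenstates. Each reaction mediated by $O$ creates one $u_R$ and two $d_R$ per $X$. Therefore
\beq
D=1\,,
\label{D1}
\eeq
whether or not $O$ ever reaches equilibrium, and whatever biases it. Strong sphalerons change $q_{u_R}$ and $q_{d_R}$ equally. Weak sphalerons, the $N_I$ and the heavier Yukawa couplings change neither. So \eq{D1} holds until the $u$ and $d$ Yukawa reactions equilibrate, at $T\sim10^{6-7}$~GeV \cite{rates}. The right-handed electron charge $q_e$ stays zero for even longer.

To relate $B-L$ to $D$, we define the chemical imbalance of each remaining reaction:
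\begin{align}
x_\alpha&=\mu_{\ell_\alpha}+\mu_\phi\,,\qquad \bar x=x_e+x_\mu+x_\tau\,,\nonumber\\
a_q&=\mu_c+\mu_t-\mu_s-\mu_b-4\mu_\phi\,,\nonumber\\
a_\ell&=\textstyle\sum_{\alpha=\mu,\tau}(\mu_{e_\alpha}-\mu_{\ell_\alpha}+\mu_\phi)\,,\nonumber\\
w&=3\Sigma_Q+\Sigma_\ell\,,\qquad \sigma=2\Sigma_Q-\Sigma_u-\Sigma_d\,.
\end{align}
Here $\Sigma$ is a sum of chemical potentials over generations. In equilibrium, $x_\alpha$ is set to zero by the $N_I$, $a_q$ and $a_\ell$ by the second- and third-generation Yukawa couplings, and $w$ and $\sigma$ by the weak and strong sphalerons. These definitions give
\begin{align}
\Sigma_\ell&=\bar x-3\mu_\phi\,,\qquad \Sigma_Q=\mu_\phi+(w-\bar x)/3\,,\nonumber\\
\Sigma_u+\Sigma_d&=2\Sigma_Q-\sigma\,,\nonumber\\
\Sigma_u-\Sigma_d&=4\mu_\phi-D/3+a_q\,,\nonumber\\
\Sigma_e&=q_e+x_\mu+x_\tau-4\mu_\phi+a_\ell\,.
\label{sums}
\end{align}
Hypercharge neutrality, $\Sigma_Q+2\Sigma_u-\Sigma_d-\Sigma_\ell-\Sigma_e+2\mu_\phi=0$, becomes
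\begin{align}
17\mu_\phi={}&\tfrac12D+q_e+\tfrac13(5x_e+8x_\mu+8x_\tau)\nonumber\\
&-\tfrac32a_q+a_\ell-\tfrac23w+\tfrac12\sigma\,.
\label{muphi}
\end{align}
Substituting into $B=2\Sigma_Q+\Sigma_u+\Sigma_d$ and $L=2\Sigma_\ell+\Sigma_e$, we obtain
\begin{align}
17f={}&7D-3q_e-\tfrac13(100x_e+109x_\mu+109x_\tau)\nonumber\\
&-21a_q-3a_\ell+\tfrac{40}{3}w-10\sigma\,.
\label{identity}
\end{align}
This identity holds for arbitrary chemical potentials with zero total hypercharge.

For $10^7\GeV\lesssim T\lesssim10^9\GeV$, SM reactions set $a_q=a_\ell=w=\sigma=0$ \cite{rates,washin}. If $N_1$ also drives $x_\alpha$ to zero, Eqs.~(\ref{D1}) and (\ref{identity}) give
\beq
f=7/17\,.
\label{f}
\eeq
Once $N_1$ decouples, $B-L$ is conserved, and the later decay of $D$ no longer affects it.

We now show how quickly \eq{f} is approached. With the SM reactions just listed in equilibrium and $q_e=0$, \eq{sums} gives the charges $\Delta_\alpha=B/3-L_\alpha$ as
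\begin{align}
\Delta_e&=-\tfrac49\bar x-2x_e+\tfrac{10}{3}\mu_\phi\,,\nonumber\\
\Delta_{\mu,\tau}&=-\tfrac49\bar x-3x_{\mu,\tau}+\tfrac{16}{3}\mu_\phi\,.
\end{align}
Eliminating $\mu_\phi$ with \eq{muphi},
\beq
\boldsymbol\Delta=\frac{D}{51}\begin{pmatrix}5\\8\\8\end{pmatrix}-{\sf S}\,{\bf x}\,,\quad
{\sf S}=\frac1{51}\begin{pmatrix}108&-4&-4\\-4&133&-20\\-4&-20&133\end{pmatrix}.
\label{S}
\eeq
For $z=M_1/T\gtrsim1$, inverse decays of $N_1$ obey the standard Boltzmann equations \cite{BDP,washin}
\beq
\frac{d\Delta_\alpha}{dz}=W(z)K_\alpha x_\alpha\,,\qquad W=\frac{6}{\pi^2}z^3{\cal K}_1(z)\,.
\label{BE}
\eeq
Here ${\cal K}_1$ is the modified Bessel function. The decay parameters are $K_\alpha=|h_\alpha|^2v^2/(M_1m_*)$, with $v=174$~GeV and $m_*\simeq1.1$~meV.

The matrix ${\sf S}$ is positive definite, and
\beq
{\rm diag}\Big(\frac{110}{51},3,3\Big)-{\sf S}=\frac1{51}\begin{pmatrix}2&4&4\\4&20&20\\4&20&20\end{pmatrix}
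\eeq
is positive semidefinite. At fixed $D$, the quantity $F={\bf x}^T{\sf S}{\bf x}$ therefore satisfies
\beq
\frac{dF}{dz}=-2W\sum_\alpha K_\alpha x_\alpha^2\le-2\kappa WF\,,
\eeq
where $\kappa=\min(51K_e/110,\,K_\mu/3,\,K_\tau/3)$. Since ${\cal K}_1(z)\le1/z$ and $\int_0^\infty z^3{\cal K}_1dz=3\pi/2$, we have $\int_1^\infty W dz>2.66$. The entries of ${\sf S}$ sum to $106/17$, so the Cauchy--Schwarz inequality and \eq{S} give $|f-7/17|^2\le106F/17$. The final asymmetry thus obeys
\beq
\Big|f-\frac7{17}\Big|\le c\,e^{-2.66\,\kappa}\,,\qquad c^2=\frac{106}{17}F(z=1)\,.
\label{bound}
\eeq
If the washout starts from $\Delta_\alpha=1/3$, then ${\bf x}=-(21,15,15)/179$, $F=174/3043$ and $c=0.60$.

The constant $c$ can also be bounded for any earlier history, including washout by the heavier $N_I$. The free energy of the asymmetries, $\Phi=\sum_ig_i\mu_i^2$, cannot grow under unbiased reactions. The operator $O$ deposits $\Phi=1/3+4/3=5/3$ in the SM plasma. At given $\boldsymbol\Delta$ and $D$, the minimum of $\Phi$ is reached when the fast reactions are in equilibrium, with conjugate potentials $-{\bf x}$ and $D/6+\mu_\phi$. Using Eqs.~(\ref{muphi}) and (\ref{S}),
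\beq
\Phi\ge-{\bf x}\cdot\boldsymbol\Delta+(D/6+\mu_\phi)D=F+\tfrac{10}{51}D^2\,.
\eeq
Hence $F\le25/17$ and $c<3.1$.

Assumption (iii) can now be quantified. For $K_\alpha\ge10$, \eq{bound} gives $|f-7/17|<5\times10^{-4}$, whatever the earlier history. Such values need no tuning. For example, with inverted ordering and $N_1$ coupled along the mass eigenstate $\nu_2$, one has $K_\alpha\simeq45|U_{\alpha2}|^2\gtrsim10$, where $U$ is the lepton mixing matrix. With $c=0.60$, even $K_e\ge3$ and $K_{\mu,\tau}\ge5$ keep the deviation below $0.015$. Some washout of every flavor is necessary. If $K_e=0$, \eq{S} with $\Delta_e=1/3$ and $x_{\mu,\tau}=0$ gives $f=17/27$, and DND is closed.

Three effects lie outside \eq{bound}, and we estimate them in turn. The first is the slow violation of $D$. In equilibrium $2\mu_{Q_1}=\mu_u+\mu_d$, so the $d$ and $u$ Yukawa reactions are out of balance by $\pm(D/6+\mu_\phi)=\pm10D/51$. It follows that $\dot D=-(10/51)(\gamma_u+\gamma_d)D$. The rates of Ref.~\cite{rates} give $\gamma_u+\gamma_d\approx H\times(6\times10^6\GeV/T)$, with $H$ the Hubble rate. The ratio $f$ tracks $7D/17$ until washout ends at $T_f\approx M_1/6$, so
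\beq
f\approx\tfrac{7}{17}\,e^{-T_*/T_f}\,,\qquad T_*\approx1.2\times10^6\GeV\,.
\label{fM}
\eeq
Across the range (ii) this lowers $f$ by 1--7\%.

The second effect comes from the strange Yukawa reaction, the slowest of those we treated as fast. It equilibrates at about $10^9$~GeV, well above $T_f$. However, Cabibbo mixing keeps it slightly out of balance while the baryon numbers $B_i=4\mu_{Q_i}$ of the generations equalize. This gives $|a_q|\lesssim\sin^2\theta_C\,(\mu_{Q_1}-\mu_{Q_2})\le0.013$. By \eq{identity}, the shift in $f$ is at most about 4\%.

The third effect is the correction to the ideal-gas susceptibilities. The leading one multiplies $q_\phi$ by $k=1-3m_\phi/(2\pi T)\approx0.8$ \cite{BL}, where $m_\phi\approx0.4\,T$ is the thermal mass. It replaces $7/17$ by $7/(15+2k)$, an increase of about 2\%.

Taking these estimates as the uncertainty, we have $f=0.41\pm0.03$, and \eq{mass} gives our main result,
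\beq
m_X=0.69\pm0.05\GeV\,.
\label{result}
\eeq
The threshold for DND with a pion is $m_p-m_{\pi^+}=0.80$~GeV, or $f=0.48$. Thus $X$, now the lightest state carrying $B-X$, is stable, and the nucleon is not. Lowering $M_1$ toward $10^7$~GeV only reduces $m_X$, by \eq{fM}, so the decay stays open.

The result is not special to \eq{O}. Consider any portal whose SM part is a hypercharge-neutral product of quark doublets of any generation, $u_R$ and $d_R$. Let it create net numbers $N_Q$, $N_u$ and $N_d$ of these fields. Then
\beq
N_Q+N_u+N_d=3B\,,\qquad N_Q+4N_u-2N_d=0\,,
\eeq
and subtracting gives $D=N_d-N_u=B$. All such portals, including the other dimension-six operator $QQd_RX$, give \eq{result} as the mass per unit baryon number. If several dark fermions share the asymmetry, as in Ref.~\cite{D13}, \eq{result} is their number-weighted mean mass. The lightest of them is then necessarily below threshold.

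If \eq{O} also contains heavier right-handed quarks, \eq{f} is multiplied by the mean value of $N_d-N_u$ per $X$ produced. Couplings symmetric among the generations give $D=1/3$ and $m_X=0.23$~GeV. The decay is closed only if this mean exceeds about one, which requires operators such as $Xcdd$ or $Xtdd$ to be prominent.

Higher seesaw scales can be treated with Table~II of Ref.~\cite{washin}. For $10^9\GeV\ll T_f\ll10^{11}\GeV$ and vanishing right-handed lepton charges, it gives
\beq
f=\tfrac{123}{247}D-\tfrac{82}{247}(q_{d_R}-q_{s_R})+\tfrac{123}{494}(B_1-B_2)+\tfrac{225}{247}\Delta_\perp .
\eeq
Here $\Delta_\perp$ is the charge $B/3-L$ of the lepton flavor that $N_1$ does not couple to. The operator (\ref{O}) sets the four charges to $1$, $2$, $1$ and $1/3$. If only $N_1$ acts and assumption (i) still holds, then $f=191/494$ and $m_X=0.65$~GeV, again below threshold. This value is less sharp than \eq{f}, since several Yukawa rates are close to $H$ in that range. For $T_f\gtrsim10^{12}$~GeV the same table gives $f=9/10$, and DND is closed. We have not solved the transitions between these regimes. The cases are compared in Table~\ref{tab}.

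\begin{table}
\begin{tabular}{|l|c|c|c|}
\hline
Case & $f$ & $m_X$ (GeV) & $p_{\pi^0}$ (MeV)\\
\hline
No seesaw \cite{D13} & 1 & 1.67 & closed\\
\hline
Assumptions (i)--(iv) & $7/17$ & 0.69 & 180\\
\hline
Generation-symmetric $O$ & $7/51$ & 0.23 & 430\\
$T_f\sim10^{10}$ GeV & $191/494$ & 0.65 & 220\\
$K_e=0$ & $17/27$ & 1.05 & closed\\
\hline
\end{tabular}
\caption{Mass of a single dark fermion and the pion momentum in $n\to\bar X\pi^0$. Each of the last three rows changes one assumption.}
\label{tab}
\end{table}

We turn to the decay rate. At hadronic scales, $O$ mixes the neutron with $\bar X$, with strength $\varepsilon=A\beta/\Lambda^2$. Here $\beta\simeq0.0127\GeV^3$ \cite{lattice}, and $A\approx2$ accounts for one-loop running down to 2~GeV. At leading order in chiral perturbation theory \cite{CWH,D15}, the contact and neutron-pole diagrams for $n\to\bar X\pi^0$ sum to $(\varepsilon/2F_\pi)\,\bar u(aP_R+bP_L)u_n$, where
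\beq
a=1+g_A\frac{m_n^2+m_X^2}{m_n^2-m_X^2}\,,\qquad b=-\frac{2g_Am_nm_X}{m_n^2-m_X^2}\,,
\eeq
$F_\pi=92$~MeV and $g_A=1.275$. The width is
\beq
\Gamma_n=\frac{p_\pi\,\varepsilon^2}{32\pi m_nF_\pi^2}\left[(a^2+b^2)E_X+2ab\,m_X\right].
\eeq
For $m_X=0.69$~GeV we have $p_\pi\simeq180$~MeV, and
\beq
\tau(n\to\bar X\pi^0)\approx7\times10^{35}~{\rm yr}\left(\frac{\Lambda}{10^{16}\GeV}\right)^4 .
\label{tau}
\eeq
By isospin, $p\to\bar X\pi^+$ is about twice as fast. Kaon modes are closed.

Over the range in \eq{result}, $p_\pi$ lies between 130 and 225~MeV for a free neutron, compared with 460~MeV for $n\to\bar\nu\pi^0$. The $\pi^+$ is near its \v{C}erenkov threshold in water, so the signal to look for there is a slow $\pi^0$. Super-Kamiokande data \cite{SK} are estimated to constrain that mode at the level of $10^{33}$~yr \cite{HS}, which means $\Lambda\gtrsim2\times10^{15}$~GeV. The lifetime is set by $\Lambda$ and is not predicted, but the pion momentum is.

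It remains to check that \eq{LR} can supply enough asymmetry. The observed $n_B/s=8.7\times10^{-11}$ requires $n_X/s=6.3\times10^{-10}$. The reheat temperature $T_{\rm R}\sim10^{16}$~GeV used in Ref.~\cite{D13} is no longer available. It implies an energy density $\rho^{1/4}>2\times10^{16}$~GeV, whereas the limit $r<0.036$ on the tensor-to-scalar ratio \cite{BK} requires $\rho^{1/4}<1.4\times10^{16}$~GeV.

Let $\gamma$ be the equilibrium rate per volume of reactions that raise $X$ by one, with $X$ at the SM temperature. The color-summed squared amplitude is $6(s_1-s_2)^2/\Lambda^4$, where $s_i=2p_u\cdot p_{d_i}$ with all momenta incoming. The angular average of $(s_1-s_2)^2$ is $7E^4/3$ in four of the six crossed channels and $E^4/3$ in the other two, where $E$ is the center-of-mass energy. Including a factor $1/2$ for the identical quarks, the total is $30E^4/\Lambda^4$. With Boltzmann statistics, the integral of $E^4$ over the initial phase space is $12T^8/\pi^4$, and the final phase space is $1/8\pi$. Hence $\gamma=45T^8/(\pi^5\Lambda^4)$. Restoring ordinary units, $\mu_u+2\mu_d+\mu_X=16n_X/T^2$, so
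\beq
\dot n_X+3Hn_X=\frac{\gamma}{T}\frac{\dot{\cal R}}{M_c^2}-\frac{16\gamma}{T^3}\,n_X\,.
\eeq

Suppose that a pressureless inflaton converts its energy $\rho$ into radiation in less than a Hubble time. Averaged over oscillations, $|{\cal R}|=(1-y)\rho/\rmP^2$, where $y=(T/T_{\rm R})^4$ and $\rmP$ is the reduced Planck mass. Since $\gamma/T\propto y^{7/4}$, the source integrates to $(4/11)\,\gamma\rho/(T_{\rm R}\rmP^2M_c^2)$, with $\gamma$ evaluated at $T_{\rm R}$. Dividing by $s=4\rho/3T_{\rm R}$ and including the later washout,
\beq
\frac{n_X}{s}\approx\frac{135}{11\pi^5}\frac{T_{\rm R}^8}{\Lambda^4M_c^2\rmP^2}\,
\exp\!\left(-0.22\,\frac{T_{\rm R}^3\rmP}{\Lambda^4}\right).
\label{yield}
\eeq
For $T_{\rm R}=10^{15}$~GeV and $\Lambda=(5\text{--}7)\times10^{15}$~GeV, the required yield is reached with $M_c\approx(8\text{--}6)\times10^{13}$~GeV. The neutron lifetime is then $(4\text{--}17)\times10^{34}$~yr, and $\rho^{1/4}=2.5\times10^{15}$~GeV is well within the tensor bound.

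This $M_c$ is far below the Planckian values assumed in Ref.~\cite{D13} and close to the one used in Ref.~\cite{MSX}. It meets the validity conditions $|{\cal R}|\lesssim M_c^2$ and $T|{\cal R}|^{1/2}\lesssim M_c^2$ adopted there. Thermalization is only marginally faster than expansion at these temperatures, so \eq{yield} is an order-of-magnitude estimate. Its uncertainty affects $M_c$ alone, because \eq{D1} is a counting statement.

Assumption (iv) can be met with the singlet scalar $S$ of Ref.~\cite{D13}, coupled through $y_XS\bar XX$. For $m_S<m_X$, the process $X\bar X\to SS$ has $\sigma v_{\rm rel}\sim3y_X^4v_{\rm rel}^2/(128\pi m_X^2)$. With $y_X=0.3$ this is of order 10~nb at freeze-out, about $10^4$ times the thermal relic value. Take $m_S=0.4$~GeV and a Higgs mixing angle of $10^{-5}$. This angle is allowed \cite{Winkler}, though it needs some tuning of the scalar potential. Then $S$ decays within $10^{-5}$~s, and $n\to\bar XS$ is closed. Since $S$ carries no conserved charge, it does not alter \eq{identity}.

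In summary, a seesaw at $10^{8-9}$~GeV with strong washout changes the prediction of cogenesis through $Xudd$. The ratio of $B-L$ to the dark asymmetry drops from 1 to $7/17$, and the dark matter mass drops from 1.7~GeV to $0.69\pm0.05$~GeV. The model with one dark fermion then has stable dark matter and unstable nucleons. Its signature is $n\to\bar X\pi^0$ with a pion momentum near 180~MeV. Measuring that momentum would give the dark matter mass, and agreement with \eq{result} would be evidence for lepton number violation at a scale far beyond collider reach.

\end{document}
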